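\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\overline X}
\newcommand{\Q}{\overline Q}
\newcommand{\A}{\widetilde A}
\newcommand{\B}{\mathcal B}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{The Optimal Exponent in the Discretized\\ Ergodic Functional Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the rate in the Central Limit Theorem (CLT) for the weighted empirical measures of one path of a numerical scheme. Pag\`es and Rey obtained the rate $n^{q/(2q+1)}$ for schemes of weak order $q$, and thereby $n^{2/5}$ for smooth Brownian diffusions. We show that, for elliptic diffusions, neither a high order scheme nor smoothness is needed to go beyond all these rates. We give explicit random steps $\gamma_k$ and deterministic signs, the same for every model, such that the Euler scheme with weights $\pm\gamma_k$ satisfies Bhattacharya's functional CLT, with the variance of the diffusion and with rate $n^{1/2-o(1)}$. The drift and the test function are only measurable, the diffusion matrix is H\"older continuous, and the result holds for almost every realization of the steps. Conversely, no bounded steps and no weights chosen independently of the model and of the path give a rate faster than $\sqrt{n/\log n}$, or faster than $n^{1/3}$ when the weights are nonnegative.
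\end{abstract}

\section{Introduction}

In this paper, we ask how fast one path of a numerical scheme can approximate the invariant distribution $\nu$ of a Markov process $(X_t)_{t\geq0}$ with generator $A$. The benchmark is the functional CLT of Bhattacharya \cite{Bh}: in the stationary ergodic case, $(T^{-1/2}\int_0^{Tt}Af(X_s)ds)_{t\geq0}$ converges in law to a Brownian motion with variance $-2\nu(fAf)$. Given a scheme $(\X_k)_{k\geq0}$ with steps $\gamma_k$, and weights $\eta_k$, the time average is replaced by
\begin{equation}\label{eq:nu}
\nu_n^\eta=\frac1{H_n}\sum_{k=1}^n\eta_k\delta_{\X_{k-1}},\qquad H_n=\sum_{k=1}^n\eta_k,\qquad \Gamma_n=\sum_{k=1}^n\gamma_k .
\end{equation}
Rates are expressed in terms of the number $n$ of iterations. Small steps reduce the bias but also the horizon $\Gamma_n$, which is why the rate $n^{1/2}$ is lost.

For the Euler scheme, Lamberton and Pag\`es \cite{LP} proved a CLT with rate $n^{1/3}$. The main theorem of Pag\`es and Rey \cite[Theorem 3.2]{PR} gives the rate $n^{q/(2q+1)}$ for the marginal at time $t=1$. It requires a scheme of weak order $q$ and the existence of suitable quadrature weights, and it is applied there with $q=2$ and $f$ of class $\mathcal C^6$. A functional CLT for the Euler scheme with additive noise and Lipschitz data is due to Pei and Xu \cite{PX}, with rates below $n^{1/4}$.

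A second line of work combines several paths through Richardson--Romberg extrapolation \cite{TT,LPP}. The closest result is that of Pag\`es and Panloup \cite{PP}. Using coupled Euler schemes of a smooth and confluent diffusion, they reach $n^{R/(2R+1)}$ for any fixed $R$. Under stronger confluence, they obtain a mean squared error $\varepsilon^2$ at a cost of about $\varepsilon^{-2}\log(1/\varepsilon)$. In finite horizon, Alfonsi and Bally \cite{AB} reach any weak order by signed combinations of schemes on random grids, and Rey \cite{Rey} extends this to measurable test functions. All these accelerations rely on smooth coefficients. For H\"older coefficients, the weak error bounds of \cite{KM} are of fractional order. The parametrix method of \cite{BK} allows such coefficients, but its weights are computed from the coefficients along the path.

Our main result, Theorem \ref{th:euler}, keeps the algorithm \eqref{eq:nu}, with one path of the ordinary Euler scheme and with $\eta_k=\pm\gamma_k$. For every uniformly elliptic, weakly mean reverting diffusion with H\"older diffusion matrix and measurable drift, and every measurable test function of polynomial growth, we prove the functional CLT with a rate
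\[
\mathfrak r_n\geq\sqrt n\,\exp\big(-(\log n)^{2/3}(\log\log n)^3\big).
\]
This is faster than $n^{q/(2q+1)}$ for every $q$. The limit is centered and has Bhattacharya's variance. No confluence is assumed, and the steps and signs depend neither on the model nor on the dimension.

The idea is to extrapolate in the \emph{law} of the step rather than in its size. To each set $S$ of dyadic time scales we attach a mixture $\mu_S$ of exponential laws. Adding a scale to $S$ halves the mean step, and taking all the scales produces a very accurate but very expensive scheme. We show that the bias is almost a polynomial of low degree in the indicator function of $S$. Its value at the full set can thus be recovered, by inclusion--exclusion, from small sets $S$, which are cheap. The combination formula is the truncated anchored decomposition used in high dimensional integration \cite{KSWW}. We also use the Poisson equation as in \cite{LP,MST}, and Levi's freezing of the coefficients in the resolvent form of Bass and Perkins \cite{BP}.

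One may then hope for the rate $\sqrt n$ itself. Theorem \ref{th:lower} rules it out: already for Ornstein--Uhlenbeck processes, the rate is $O(\sqrt{n/\log n})$. Hence $1/2$ is the optimal exponent and some loss is unavoidable. We do not determine the exact size of this loss.

We proceed as follows. Section \ref{sec:gen} contains an abstract functional CLT for signed weights, followed by the example of general schemes with a weak expansion. Section \ref{sec:euler} applies it to the Euler scheme with irregular coefficients. Section \ref{sec:lower} proves the upper bounds on the rate.

\section{Functional CLT with signed weights - A general approach}\label{sec:gen}

\subsection{The abstract framework}

\paragraph{Notations.}
Let $E$ be a Polish space and let $(Q_\gamma)_{\gamma>0}$ be Markov kernels on $E$, jointly measurable in $(\gamma,x)$. Let $\nu$ be a probability measure on $E$ and let $V:E\to[1,\infty)$ be Borel, with $\nu(V^m)<\infty$ for all $m$. We denote by $\B_m$ the Banach space of Borel functions with $\|f\|_m=\sup|f|/V^m<\infty$. The test functions form an algebra $F\subset\bigcup_m\B_m$ containing the constants, and $\bar g=g-\nu(g)$. Positive constants $c,C$ may change from line to line.

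\paragraph{Construction of the steps and weights.}
The indices $k\geq1$ are divided into consecutive \emph{cycles} $j=j_0,j_0+1,\dots$, and each cycle into consecutive \emph{blocks}, labelled by a finite set $\mathcal S_j$. We fix a nondecreasing sequence $K_j\geq1$ with $K_{2j}=O(K_j)$ and $\log K_j/\log\log j\to\infty$. We write
\[
a_j\preceq b_j\quad\text{if}\quad |a_j|=O(K_j^\varepsilon b_j)\ \text{ for every }\varepsilon>0 .
\]
For $S\in\mathcal S_j$, let $\mu_{j,S}$ be a law on $(0,\infty)$ with mean $\tau_{j,S}$, and let $\omega_{j,S}\neq0$ be a real number. With $\Omega_j=\sum_S|\omega_{j,S}|$, the step weight assumption reads
\[
\mathcal{SW}\ \equiv\quad \sum_{S}\omega_{j,S}=1,\qquad |\mathcal S_j|+\Omega_j\preceq1,\qquad \frac cj\leq\tau_{j,S}\leq C,\qquad \int\gamma^2\mu_{j,S}(d\gamma)\leq\frac{C\tau_{j,S}}{K_j}.
\]
The block $(j,S)$ consists of
\begin{equation}\label{eq:block}
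\Big\lceil\frac{jK_j\,|\omega_{j,S}|}{\Omega_j\,\tau_{j,S}}\Big\rceil\ \text{ indices }k,\ \text{ for which }\ \gamma_k\sim\mu_{j,S},\quad \varsigma_k=\operatorname{sign}(\omega_{j,S}),\quad \eta_k=\varsigma_k\gamma_k .
\end{equation}
The steps are independent. Given the steps, $(\X_k)$ is a Markov chain with transitions $Q_{\gamma_k}$, started at a fixed point. The averaged kernel and its pseudo-generator are
\[
\Q_{j,S}=\int Q_\gamma\,\mu_{j,S}(d\gamma),\qquad \A_{j,S}=\tau_{j,S}^{-1}(\Q_{j,S}-\mathrm{Id}).
\]
In a formula involving an index $k$ or $n$, the letter $j$ denotes its cycle. We write $\tau_k,\Q_k,\A_k$, and so on, for the objects attached to the block of $k$.

\paragraph{Assumptions on the scheme.}
The recursive control is a pathwise bound:
\[
\mathcal{RC}\ \equiv\quad V(\X_k)\preceq1\quad a.s.
\]
Next, for every $g\in F$, we ask for $v_g\in F$, constants $C,m$ and, for $j$ large and $S\in\mathcal S_j$, Borel functions $u_{j,S}$ and real numbers $c_{j,S}$, which satisfy the infinitesimal approximation property
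\[
\mathcal E(F)\ \equiv\quad\left\{\begin{array}{ll}
(i)& e_k:=(\A_ku_k+\bar g)(\X_{k-1})-c_k\preceq(jK_j)^{-1}\quad a.s.,\\[3pt]
(ii)& |c_{j,S}|\leq C/K_j,\qquad \big|\sum_S\omega_{j,S}c_{j,S}\big|\leq C/(jK_j),
\end{array}\right.
\]
and the growth control
\[
\mathcal{GC}(F)\ \equiv\quad\left\{\begin{array}{l}
\|u_{j,S}-v_g\|_m\leq C/K_j,\qquad \Q_{j,S}(u_{j,S}^4)\leq CV^m,\\[3pt]
\int(Q_\gamma u_{j,S}-u_{j,S})^2\mu_{j,S}(d\gamma)\leq C\tau_{j,S}V^m/K_j .
\end{array}\right.
\]
In the applications, $v_g$ solves the Poisson equation $Av_g=-\bar g$, and $c_{j,S}$ is the bias of the block $(j,S)$.

\subsection{Convergence rate results}

We first give a criterion for $\mathcal{RC}$.

\begin{lemma}\label{lem:super}
Fix steps with $\gamma_k\to0$. If $\Psi:E\to\R_+$ satisfies $Q_\gamma\Psi\leq\Psi+C\gamma$ for all small $\gamma$, then $\Psi(\X_n)=O(\Gamma_n^2)$ a.s.
\end{lemma}
\begin{proof}
The series $\sum\gamma_k/\Gamma_k^2$ converges. For $n_0$ large, and conditionally on $\X_{n_0}$, the sequence $\Psi(\X_n)/\Gamma_n^2+C\sum_{k>n}\gamma_k/\Gamma_k^2$, $n\geq n_0$, is a nonnegative supermartingale. It is therefore a.s. bounded.
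\end{proof}

We will use two classical martingale results, in which $\E_{k-1}$ denotes conditional expectation given the past. The first is Chow's theorem \cite[Theorem 2.17]{HH} combined with Kronecker's lemma. The second is a case of \cite[Theorem VIII.3.33]{JS}.

\begin{proposition}\label{prop:mart}
Let $(Y_k)$ be adapted and let $(b_k)$ be a deterministic sequence increasing to infinity.

\textbf{A.} If $\sum_k\E_{k-1}[Y_k^2]/b_k^2<\infty$ a.s., then $\sum_{k\leq n}(Y_k-\E_{k-1}[Y_k])=o(b_n)$ a.s.

\textbf{B.} Assume that $b_{n+1}\sim b_n$, that $\E_{k-1}[Y_k]=0$, and that a.s. $b_n^{-1}\sum_{k\leq n}\E_{k-1}[Y_k^2]\to\Sigma^2$, a constant, and $b_n^{-2}\sum_{k\leq n}\E_{k-1}[Y_k^4]\to0$. Then $(T^{-1/2}\sum_{k:\,b_k\leq Tt}Y_k)_{t\geq0}$ converges in law to $\Sigma W$ as $T\to\infty$, where $W$ is a standard Brownian motion.
\end{proposition}

\begin{theorem}\label{th:gen}
Assume $\mathcal{SW}$, $\mathcal{RC}$, $\mathcal E(F)$ and $\mathcal{GC}(F)$. Let $g\in F$ and $\Sigma_g^2=2\nu(v_g\bar g)$. For almost every realization of the steps, the following holds conditionally on the steps.

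\textbf{A.} As $T\to\infty$, in the Skorokhod space,
\begin{equation}\label{eq:fclt}
\Big(\frac1{\sqrt T}\sum_{k:\,\Gamma_k\leq Tt}\eta_k\,\bar g(\X_{k-1})\Big)_{t\geq0}\ \xrightarrow{\ law\ }\ (\Sigma_gW_t)_{t\geq0}.
\end{equation}

\textbf{B.} With $\mathfrak r_n=H_n/\sqrt{\Gamma_n}$,
\begin{equation}\label{eq:clt}
\mathfrak r_n\big(\nu_n^\eta(g)-\nu(g)\big)\ \xrightarrow{\ law\ }\ \mathcal N(0,\Sigma_g^2).
\end{equation}
Moreover $\mathfrak r_n\geq j$ for $n$ large, where $j$ is the cycle of $n$.
\end{theorem}

\begin{proof}
We discard the finitely many indices for which $u_k$ is not defined. Until Step 4, $\E_k$ refers to $\sigma(\gamma_l,\X_l,\,l\leq k)$. Let $t_n=\sum_{k\leq n}\tau_k$. The sum of the $\tau_k$ over cycle $j$ lies between $jK_j$ and $CjK_j$. Thus this cycle has $O(j^2K_j)$ indices, and $t_n\asymp j^2K_j$. Proposition \ref{prop:mart} A gives, almost surely,
\begin{align}
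\E_{k-1}[Y_k^2]\preceq\tau_k/K_j&\quad\Longrightarrow\quad\textstyle\sum_{k\leq n}(Y_k-\E_{k-1}[Y_k])=o(\sqrt{t_n}),\label{eq:a}\\
\E_{k-1}[Y_k^2]\preceq1&\quad\Longrightarrow\quad\textstyle\sum_{k\leq n}(Y_k-\E_{k-1}[Y_k])=o(t_n).\label{eq:b}
\end{align}
Indeed, in both cases the contribution of cycle $j$ to the series is $\preceq1/(jK_j)$, and $\sum_j1/(j\sqrt{K_j})<\infty$.

\step{1} We decompose the sum. By definition of $e_k$,
\begin{equation}\label{eq:dec}
\tau_k\bar g(\X_{k-1})=u_k(\X_k)-\Q_ku_k(\X_{k-1})+\rho_k,\qquad \rho_k=u_k(\X_{k-1})-u_k(\X_k)+\tau_ke_k+\tau_kc_k .
\end{equation}
The differences of $u_k$ telescope in each block, so their contribution up to $n$ is $\preceq j$, with or without the signs $\varsigma_k$. Likewise $\sum_{k\leq n}\tau_k|e_k|\preceq j$. Over a complete cycle $i$,
\[
\sum_k\varsigma_k\tau_kc_k=\frac{iK_i}{\Omega_i}\sum_S\omega_{i,S}c_{i,S}+O(|\mathcal S_i|)=O(|\mathcal S_i|),
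\]
and over any part of cycle $i$ we have $\sum_k\tau_k|c_k|\leq Ci$. Consequently
\begin{equation}\label{eq:rho}
\sum_{k\leq n}\varsigma_k\rho_k\preceq j\qquad\text{and}\qquad\sum_{k\leq n}\rho_k\preceq j^2 .
\end{equation}
The first sum is $o(\sqrt{t_n})$ and the second is $o(t_n)$. Using \eqref{eq:dec}, and \eqref{eq:b} with $Y_k=u_k(\X_k)$, we obtain
\begin{equation}\label{eq:lln}
\forall g\in F,\qquad t_n^{-1}\sum_{k\leq n}\tau_kg(\X_{k-1})\to\nu(g)\quad a.s.
\end{equation}
Now let $\Delta_k=u_k(\X_k)-Q_{\gamma_k}u_k(\X_{k-1})$ and $Y_k=\varsigma_k(Q_{\gamma_k}u_k-u_k+\gamma_k\bar g)(\X_{k-1})$. By \eqref{eq:dec},
\[
\eta_k\bar g(\X_{k-1})=\varsigma_k\Delta_k+(Y_k-\E_{k-1}[Y_k])+\varsigma_k\rho_k .
\]
By $\mathcal{SW}$, $\mathcal{RC}$ and $\mathcal{GC}(F)$, \eqref{eq:a} applies to $Y_k$. Hence
\begin{equation}\label{eq:approx}
\sum_{k\leq n}\eta_k\bar g(\X_{k-1})=\sum_{k\leq n}\varsigma_k\Delta_k+o(\sqrt{t_n})\quad a.s.
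\end{equation}

\step{2} We identify the variance. Put $y_k=(Q_{\gamma_k}(u_k^2)-(Q_{\gamma_k}u_k)^2)(\X_{k-1})$. Then $\E_{k-1}[y_k]$ is the value at $\X_{k-1}$ of
\[
\big(\Q_k(u_k^2)-u_k^2\big)-2\tau_ku_k\A_ku_k-\int(Q_\gamma u_k-u_k)^2\mu_k(d\gamma).
\]
The first terms add up to $o(t_n)$, by \eqref{eq:b} with $Y_k=u_k^2(\X_k)$ and by telescoping in each block. The other two terms equal $2\tau_k(v_g\bar g)(\X_{k-1})$ up to an error $\preceq\tau_k/K_j$. We apply \eqref{eq:lln} to $v_g\bar g\in F$, and \eqref{eq:b} to $y_k$. This gives the first of the two a.s. limits
\begin{equation}\label{eq:var}
t_n^{-1}\sum_{k\leq n}y_k\to\Sigma_g^2,\qquad t_n^{-2}\sum_{k\leq n}Q_{\gamma_k}(u_k^4)(\X_{k-1})\to0 .
\end{equation}
For the second, the nonnegative series $\sum t_k^{-2}Q_{\gamma_k}(u_k^4)(\X_{k-1})$ converges a.s., because the series of its conditional expectations does. Kronecker's lemma concludes.

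\step{3} We estimate the rate. By \eqref{eq:a}, applied to $\gamma_k$ and to $\eta_k$, we have a.s. $\Gamma_n\sim t_n$ and
\[
H_n=\sum_{k\leq n}\varsigma_k\tau_k+o(\sqrt{t_n})=\sum_{i<j}\frac{iK_i}{\Omega_i}+O(jK_j).
\]
Since $K_{2j}=O(K_j)$, there is $\varepsilon\in(0,1/2)$ with $K_j^\varepsilon=o(j)$. For $n$ large, $H_n\geq cj^2K_j^{1-\varepsilon}$, so that $\mathfrak r_n\geq cjK_j^{1/2-\varepsilon}\geq j$.

\step{4} By Fubini's theorem, for almost every realization of the steps, \eqref{eq:approx} and \eqref{eq:var} hold a.s. under the conditional law. Under this law, the $\varsigma_k\Delta_k$ are martingale increments, with conditional variances $y_k$ and conditional fourth moments at most $16\,Q_{\gamma_k}(u_k^4)(\X_{k-1})$. Proposition \ref{prop:mart} B with $b_n=\Gamma_n$ gives \eqref{eq:fclt}. Taking $T=\Gamma_n$ and $t=1$ gives \eqref{eq:clt}.
\end{proof}

\subsection{Example - Schemes with a weak expansion}

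We first treat smooth models on a general state space. Here the steps are deterministic, and the signs perform the usual Richardson--Romberg extrapolation along one path. The correctors are those behind the bias expansions of \cite{TT,PP}.

\begin{corollary}\label{cor:smooth}
Let $q\geq2$. Assume that:

(a) there are linear operators $A_1=A,A_2,\dots,A_q$ from $F$ to $F$ such that, for each $f\in F$ and some $m$, $\|Q_\gamma f-f-\sum_{i=1}^q\gamma^iA_if\|_m=O(\gamma^{q+1})$ as $\gamma\to0$;

(b) for each $g\in F$ there is $v_g\in F$ with $Av_g=-\bar g$;

(c) for each $p\geq1$, $Q_\gamma V^p\leq V^p+C_p\gamma$ for all small $\gamma$.

\noindent Then, for every $\kappa<q/(2q+1)$, there are deterministic steps and weights $\eta_k=\pm\gamma_k$, depending only on $(q,\kappa)$, such that \eqref{eq:fclt} and \eqref{eq:clt} hold for all $g\in F$, with $\mathfrak r_n\geq n^\kappa$ for $n$ large.
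\end{corollary}

\begin{proof}
Let $0<\varepsilon\leq1/q$, $K_j=j^\varepsilon$ and $\mathcal S_j=\{1,\dots,q\}$. Let $\mu_{j,S}$ be the Dirac mass at $\gamma=(jK_j)^{-1/q}/S$, and let $\omega_{j,S}=\prod_{l\leq q,\,l\neq S}S/(S-l)$. By Lagrange interpolation at $0$, $\sum_S\omega_{j,S}S^{-r}=\mathbf 1_{r=0}$ for $0\leq r<q$. Assumption $\mathcal{SW}$ holds, and $\mathcal{RC}$ follows from (c) and Lemma \ref{lem:super}.

Put $v_0=v_g$ and, for $1\leq r<q$, put $g_r=\sum_{i<r}A_{r-i+1}v_i$ and $v_r=v_{g_r}$. Let $u_{j,S}=\sum_{r=0}^{q-1}\gamma^rv_r$ and $c_{j,S}=\sum_{r=1}^{q-1}\gamma^r\nu(g_r)$. By (a),
\[
\A_{j,S}u_{j,S}=-\bar g+\sum_{r=1}^{q-1}\gamma^r(Av_r+g_r)+O(\gamma^qV^m)=-\bar g+c_{j,S}+O\big(V^m/(jK_j)\big).
\]
As $\gamma\leq1/K_j$ and $\sum_S\omega_{j,S}c_{j,S}=0$, this gives $\mathcal E(F)$ and, with (c), $\mathcal{GC}(F)$. Finally $n\leq Cj^{2+\varepsilon+(1+\varepsilon)/q}$ and $\mathfrak r_n\geq j$, so it suffices to take $\varepsilon$ small.
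\end{proof}

\begin{remark}
Weak order $q$, which is assumed in \cite{PR}, means that $A_i=A^i/i!$ for $i\leq q$. Here $A_2,\dots,A_q$ are arbitrary. Thus a first order scheme which satisfies (a) for all $q$ reaches every exponent below $1/2$. On the other hand, (b) and the moments of all orders in (c) are not required in \cite{PR}.
\end{remark}

\section{Application - The Euler scheme with irregular coefficients}\label{sec:euler}

\paragraph{Notations.}
Here $E=\R^d$, $V(x)=\jp x=(1+|x|^2)^{1/2}$, and $F$ is the set of all Borel functions with polynomial growth. For symmetric matrices we write $a:a'=\operatorname{Tr}(aa')$.

\paragraph{Presentation of the main result.}
We consider $dX_t=b(X_t)dt+\sigma(X_t)dW_t$, with Borel coefficients. We put $a=\frac12\sigma\sigma^T$, so that $A=a:D^2+b\cdot\nabla$. For some $\alpha,\beta\in(0,1]$ and all $x,y\in\R^d$, we assume
\begin{align*}
\mathcal H_\alpha\ &\equiv\quad cI_d\leq a(x)\leq CI_d,\qquad |a(x)-a(y)|\leq C|x-y|^\alpha,\\
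\mathcal R_\beta\ &\equiv\quad |b(x)|\leq C\jp x^\beta,\qquad b(x)\cdot x\leq C-c\jp x^{2\beta}.
\end{align*}
The case $\beta<1$ is the weakly mean reverting one. The equation has a unique weak solution, with semigroup $(P_t)$. We use the following result of Pardoux and Veretennikov \cite[Proposition 1]{PV}. If $a$ is bounded, uniformly continuous and uniformly elliptic, $b$ is locally bounded and $b(x)\cdot x\to-\infty$, then there is a unique invariant distribution $\nu$, it has moments of all orders, and for every $r$ there are $C,r'$ such that
\begin{equation}\label{eq:tv}
\|P_t(x,\cdot)-\nu\|_{TV}\leq C\jp x^{r'}(1+t)^{-r}.
\end{equation}
Since $AV^{2p}\leq C_p$, we have $P_tV^{2p}\leq V^{2p}+C_pt$. By \eqref{eq:tv} with $r=5$ and the Cauchy--Schwarz inequality, for every integer $p\geq 1$ there is then an integer $p'\geq p$ such that
\begin{equation}\label{eq:poisson}
\varphi\mapsto v_\varphi:=\int_0^\infty P_t\bar\varphi\,dt\quad\text{is bounded from }\B_p\text{ to }\B_{p'} .
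\end{equation}
The kernels $Q_\gamma$ are those of the Euler scheme
\[
\X_k=\X_{k-1}+\gamma_kb(\X_{k-1})+\sqrt{\gamma_k}\,\sigma(\X_{k-1})U_k,
\]
where the $U_k$ are independent standard Gaussian vectors, independent of the steps.

We now define the laws of the steps. For $h\in(0,1]$ and a finite set $S\subset\{1,2,\dots\}$, let $h_i=2^{-i}h$ and
\[
f_0(s)=\frac1{1+hs},\qquad f_i(s)=\frac{1+2h_is}{1+h_is}\quad(i\geq1),\qquad \psi_S=f_0\prod_{i\in S}f_i .
\]
For $l<i$ we have $h_i\leq2h_i\leq h_l$, so $f_i(s)/(1+h_ls)$ is a convex combination of $1/(1+h_ls)$ and $1/(1+h_is)$. Adding the elements of $S$ in increasing order, we obtain
\[
\psi_S(s)=\sum_{i\in S\cup\{0\}}\frac{\pi_i}{1+h_is},\qquad \pi_i\geq0,\qquad\sum_i\pi_i=1 .
\]
Let $\tau_S=2^{-|S|}h$. Letting $s\to\infty$ in $s\psi_S(s)$ gives $\sum_i\pi_i/h_i=1/\tau_S$. Therefore
\begin{equation}\label{eq:mu}
\mu_S(d\gamma)=\tau_S\sum_{i\in S\cup\{0\}}\pi_ih_i^{-2}e^{-\gamma/h_i}\,d\gamma
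\end{equation}
is a probability measure on $(0,\infty)$ with mean $\tau_S$. For $\operatorname{Re}s\geq0$ and $r\geq1$, it satisfies
\begin{equation}\label{eq:laplace}
\int e^{-\gamma s}\mu_S(d\gamma)=1-\tau_S\,s\psi_S(s),\qquad\int\gamma^r\mu_S(d\gamma)\leq C_r\tau_Sh^{r-1}.
\end{equation}
For $j\geq j_0=16$, we set
\begin{equation}\label{eq:param}
\begin{aligned}
L_j&=\lceil(\log j)^2\rceil,& K_j&=\exp\big((\log j)^{2/3}(\log\log j)^2\big),\\
R_j&=\lceil2(\log j)^{2/3}\rceil,\qquad& \bar h_j&=\exp\big(-(\log j)^{2/3}(\log\log j)^3\big).
\end{aligned}
\end{equation}
The law $\mu_{j,S}$ is \eqref{eq:mu} with $h=\bar h_j$, and
\begin{equation}\label{eq:omega}
\mathcal S_j=\{S\subset\{1,\dots,L_j\}:|S|\leq R_j\},\qquad\omega_{j,S}=(-1)^{R_j-|S|}\binom{L_j-|S|-1}{R_j-|S|}.
\end{equation}

\begin{theorem}\label{th:euler}
Let the steps and weights be given by \eqref{eq:block}, \eqref{eq:mu}, \eqref{eq:param} and \eqref{eq:omega}. Assume $\mathcal H_\alpha$ and $\mathcal R_\beta$, fix $\X_0\in\R^d$, and let $g$ be a Borel function with polynomial growth. Then, for almost every realization of the steps, $\gamma_k\to0$ and the Euler scheme satisfies the functional CLT \eqref{eq:fclt} with
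\[
\Sigma_g^2=2\int_0^\infty\nu(\bar g\,P_t\bar g)\,dt .
\]
Moreover $\mathfrak r_n(\nu_n^\eta(g)-\nu(g))$ converges in law to $\mathcal N(0,\Sigma_g^2)$ where, for $n$ large,
\begin{equation}\label{eq:rate}
\mathfrak r_n=\frac{H_n}{\sqrt{\Gamma_n}}\geq\sqrt n\,\exp\big(-(\log n)^{2/3}(\log\log n)^3\big).
\end{equation}
\end{theorem}

\begin{remark}
If $g=Af$, where $f\in\mathcal C^2$ and its derivatives have polynomial growth, then $v_g=\nu(f)-f$ and $\Sigma_g^2=-2\nu(fAf)$, as in \cite{Bh}. The convergences also hold without conditioning on the steps. The exceptional null set of steps may depend on the model, on $\X_0$ and on $g$. The parameters \eqref{eq:param} are chosen for the asymptotic statement, and we make no claim about moderate values of $n$.
\end{remark}

In the rest of this section, $\mathcal H_\alpha$ and $\mathcal R_\beta$ are in force, and we check the assumptions of Theorem \ref{th:gen}.

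\subsection{Step weight assumption and recursive control}

\begin{lemma}\label{lem:rc}
Assumption $\mathcal{SW}$ holds. Almost surely, $\gamma_k\to0$ and $\jp{\X_k}\leq\ell_j:=(\log j)^{2/\beta}$ for $k$ large. In particular $\mathcal{RC}$ holds.
\end{lemma}

\begin{proof}
The identity $\sum_{l\leq r}(-1)^l\binom Nl=(-1)^r\binom{N-1}r$ shows that
\begin{equation}\label{eq:moebius}
\omega_{j,S}=\sum_{I\in\mathcal S_j,\ I\supset S}(-1)^{|I|-|S|}.
\end{equation}
Hence $\sum_S\omega_{j,S}=1$, and both $|\mathcal S_j|$ and $\Omega_j$ are at most $(2L_j+2)^{R_j}\preceq1$. The rest of $\mathcal{SW}$ follows from $\tau_{j,S}\geq2^{-R_j}\bar h_j$, from $\bar h_j\leq1/K_j$ and from \eqref{eq:laplace}. Cycle $j$ has $O(j^3)$ indices, and $\PP(\gamma_k>\bar h_j^{1/2})\leq\exp(-\bar h_j^{-1/2})$. By the Borel--Cantelli lemma, $\gamma_k\to0$ a.s., and then $\Gamma_k=O(j^4)$.

Let $\Psi=\exp(V^\beta)$. Since $V^\beta$ is $1$-Lipschitz, $|D^2\Psi(y+w)|\leq C\jp y^{2\beta-2}\Psi(y)\jp w^2e^{|w|}$. Put $y=x+\gamma b(x)$. For $\gamma$ small we have $\jp y\geq\jp x/2$, and Taylor's formula at $y$ gives
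\[
Q_\gamma\Psi(x)\leq\Psi(y)\big(1+C\gamma\jp x^{2\beta-2}\big).
\]
By $\mathcal R_\beta$, for $\gamma$ small, $\jp y^2\leq\jp x^2+\gamma(C-c\jp x^{2\beta})$. Using the concavity of $t\mapsto t^{\beta/2}$, we get
\[
Q_\gamma\Psi(x)\leq\Psi(x)\exp\big(\gamma\jp x^{2\beta-2}(C-c\jp x^\beta)\big)\leq\Psi(x)+C\gamma .
\]
Lemma \ref{lem:super} yields $\jp{\X_k}^\beta=O(\log j)$ a.s.
\end{proof}

\subsection{Infinitesimal approximation}

We fix $g\in\B_p$ and put $m=p'+4$, with $p'$ as in \eqref{eq:poisson}. We first write the solution of the Poisson equation as a superposition of Gaussian potentials. We then adapt these potentials to each law $\mu_S$.

Let $\mathfrak p_t^y$ be the density of $\mathcal N(0,2ta(y))$. Put $\Pi_t\phi(x)=\int\mathfrak p_t^y(x-y)\phi(y)dy$ and $\Pi_0=\mathrm{Id}$. With $\bar{\mathfrak p}_t(z)=t^{-d/2}e^{-c|z|^2/t}$, we have, for $i=0,1,2$ and $r\geq0$,
\begin{equation}\label{eq:gauss}
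|z|^r|D^i\mathfrak p_t^y(z)|\leq C_rt^{(r-i)/2}\bar{\mathfrak p}_t(z),\qquad\|D^i\Pi_t\phi\|_r\leq C_rt^{-i/2}(1+t)^{r/2}\|\phi\|_r .
\end{equation}
Let $\lambda(y)=\Lambda\jp y^4$ with $\Lambda\geq1$. Let $\mathfrak g_y=\int_0^\infty e^{-t\lambda(y)}\mathfrak p_t^y\,dt$, and define
\begin{align*}
G\phi(x)&=\int\mathfrak g_y(x-y)\phi(y)dy=\int_0^\infty\Pi_t(e^{-t\lambda}\phi)(x)\,dt,\\
\mathcal T\phi(x)&=\phi(x)-\int\big(a(x):D^2\mathfrak g_y+b(x)\cdot\nabla\mathfrak g_y\big)(x-y)\,\phi(y)dy .
\end{align*}
The operator $\mathcal T$ plays the role of $-AG$. The next proof shows that its integral converges absolutely.

\begin{lemma}\label{lem:green}
For $\Lambda$ large enough, there is a bounded linear map $\Phi:\B_p\to\B_m$ such that $G\Phi\varphi=v_\varphi$ and $\mathcal T\Phi\varphi=\bar\varphi$ on $\R^d$, for every $\varphi\in\B_p$.
\end{lemma}

\begin{proof}
Away from the origin, $a(y):D^2\mathfrak g_y=\lambda(y)\mathfrak g_y$. Thus $\mathcal T+\lambda G=\mathrm{Id}+J$, where $J$ has the kernel
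\[
J(x,y)=\int_0^\infty e^{-t\lambda(y)}\big[\lambda(x)-\lambda(y)-(a(x)-a(y)):D^2-b(x)\cdot\nabla\big]\mathfrak p_t^y(z)\,dt,\qquad z=x-y .
\]
We have $|\lambda(x)-\lambda(y)|\leq C\lambda(y)|z|\jp z^3$ and $|b(x)|\leq C\jp y\jp z$. Moreover $\lambda(y)e^{-t\lambda(y)/2}\leq C/t$ and $\jp ye^{-t\lambda(y)/2}\leq Ct^{-1/4}$. By \eqref{eq:gauss}, with $C$ independent of $\Lambda$, the integrand is bounded by
\[
Ce^{-\Lambda t/2}\big(t^{-1/2}+t^{\alpha/2-1}+t^{-3/4}\big)\jp z^3\,\bar{\mathfrak p}_t(z).
\]
We can therefore fix $\Lambda$ such that $J$ has norm at most $1/2$ on $\B_m$.

Let $\mathcal Uf(x)=\E_x\int_0^\infty\exp(-\int_0^t\lambda(X_s)ds)f(X_t)dt$. This kernel integrates every power of $V$. We claim that
\begin{equation}\label{eq:resolvent}
G\phi=\mathcal U(\phi+J\phi),\qquad\phi\in\B_m .
\end{equation}
First let $\phi$ be continuous with compact support. Define $G^\varepsilon$ and $J^\varepsilon$ by restricting the time integrals to $t\geq\varepsilon$. The function $G^\varepsilon\phi$ is smooth, its derivatives decrease rapidly, and
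\[
(\lambda-A)G^\varepsilon\phi=\Pi_\varepsilon(e^{-\varepsilon\lambda}\phi)+J^\varepsilon\phi .
\]
The right-hand side converges boundedly and pointwise to $\phi+J\phi$ as $\varepsilon\to0$. It\^o's formula gives $G^\varepsilon\phi=\mathcal U(\lambda-A)G^\varepsilon\phi$, and \eqref{eq:resolvent} follows. At a fixed point $x$, both sides of \eqref{eq:resolvent} are integrals of $\phi$ against signed measures which integrate $V^m$. The identity thus extends to $\B_m$.

By the Markov property, $v_\varphi(X_t)+\int_0^t\bar\varphi(X_s)ds$ is a martingale. Integrating by parts against $\exp(-\int_0^t\lambda(X_s)ds)$ gives $v_\varphi=\mathcal U(\bar\varphi+\lambda v_\varphi)$. We set $\Phi\varphi=(\mathrm{Id}+J)^{-1}(\bar\varphi+\lambda v_\varphi)$. Then $G\Phi\varphi=v_\varphi$ by \eqref{eq:resolvent}, and $\mathcal T\Phi\varphi=(\mathrm{Id}+J)\Phi\varphi-\lambda v_\varphi=\bar\varphi$.
\end{proof}

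From now on, constants do not depend on $h$, $S$, $I$, $\ell$ or $j$. We write $\Q_S$ and $\A_S$ for the operators built from $\mu_S$. We use the Fourier transform $\hat f(\xi)=\int e^{-\mathrm i\xi\cdot z}f(z)dz$. Treating $x$ and $y$ as parameters, we put
\[
s=a(x)\xi\cdot\xi-\mathrm i\,b(x)\cdot\xi,\qquad\tilde s=a(y)\xi\cdot\xi,\qquad d_i=\frac{f_i(s)}{f_i(\tilde s)}-1 .
\]
A direct computation gives
\begin{equation}\label{eq:di}
d_0=\frac{h(\tilde s-s)}{1+hs},\qquad d_i=\frac{h_i(s-\tilde s)}{(1+h_is)(1+2h_i\tilde s)}\quad(i\geq1).
\end{equation}
For a nonempty finite set $I\subset\{0,1,\dots\}$, let $\mathfrak b_I^{x,y}$ be the inverse Fourier transform of
\[
\mathfrak e_I(\xi)=\frac s{\lambda(y)+\tilde s}\prod_{i\in I}d_i,\qquad\text{and let}\qquad B_I\phi(x)=\int_{y\neq x}\mathfrak b_I^{x,y}(x-y)\phi(y)dy .
\]
The following estimate is the main point of the proof. It says that many different time scales interact very weakly.

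\begin{lemma}\label{lem:scales}
The distribution $\mathfrak b_I^{x,y}$ is a continuous function away from the origin. For $\phi\in\B_m$, the integral defining $B_I\phi$ converges absolutely and, for every $\ell\geq2$,
\[
\sup_{|x|\leq\ell}|B_I\phi(x)|\leq h^{\alpha/4}\,\ell^{C|I|}\,2^{-|I|^2/4}\,\|\phi\|_m .
\]
\end{lemma}

\begin{proof}
Let $|x|\leq\ell$, $z=x-y$, $r=|I|$ and $N=d+m+2$. For functions of $\xi$, write $f\lhd w$ if $|D^lf(\xi)|\leq w(\xi)\jp\xi^{-l}$ for $0\leq l\leq N$ and all $\xi$. By Leibniz's rule, $f\lhd w$ and $f'\lhd w'$ imply $ff'\lhd Cww'$.

Put $\Theta=\min(1,|z|^\alpha+\jp\xi^{-\alpha})$ and $\theta_i=h_i\jp\xi^2$. Our assumptions give
\[
s\lhd C\ell\jp\xi^2,\qquad s-\tilde s\lhd C\ell\,\Theta\jp\xi^2,\qquad(\lambda(y)+\tilde s)^{-1}\lhd C\jp\xi^{-2}.
\]
Since $\operatorname{Re}s\geq c|\xi|^2$ and $h_i\leq1$, we have $|1+h_is|\geq c(1+\theta_i)$. By the chain rule, $(1+h_is)^{-1}\lhd\ell^C(1+\theta_i)^{-1}$, and the same holds for $(1+2h_i\tilde s)^{-1}$. So \eqref{eq:di} gives
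\[
d_0\lhd\ell^C\Theta\min(\theta_0,1),\qquad d_i\lhd\ell^C\Theta\min(\theta_i,\theta_i^{-1})=\ell^C\Theta\,2^{-|i-\log_2\theta_0|}\quad(i\geq1).
\]
For the smallest element of $I$, we bound the minimum by $\min(\theta_0,1)\leq h^{\alpha/4}\jp\xi^{\alpha/2}$. For the other $r-1$ elements we use $\Theta\leq1$. These are distinct positive integers, so their distances to the real number $\log_2\theta_0$ add up to at least $\sum_{l=0}^{r-2}l/2=(r-1)(r-2)/4$. It follows that
\[
\mathfrak e_I\lhd M\big(|z|^\alpha\jp\xi^{\alpha/2}+\jp\xi^{-\alpha/2}\big),\qquad M=h^{\alpha/4}\ell^{Cr}2^{-r^2/4}.
\]
Split $\mathfrak e_I$ by a smooth dyadic partition of unity into pieces supported in $\{\jp\xi\asymp2^l\}$, $l\geq0$. Estimate the inverse transform of each piece both directly and after $N$ integrations by parts. The series of these transforms converges locally uniformly away from the origin, and
\[
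|\mathfrak b_I^{x,y}(z)|\leq CM\sum_{l\geq0}2^{ld}\,\frac{|z|^\alpha2^{l\alpha/2}+2^{-l\alpha/2}}{(1+2^l|z|)^N}\leq CM\big(|z|^{\alpha/2-d}\mathbf 1_{|z|\leq1}+|z|^{1-N}\mathbf 1_{|z|>1}\big).
\]
We conclude using $|\phi(y)|\leq C\ell^m\jp z^m\|\phi\|_m$.
\end{proof}

\begin{lemma}\label{lem:param}
For every $h\in(0,1]$ and every finite $S$, there is a linear map $G_S:\B_m\to\B_{m+4}$ such that
\begin{equation}\label{eq:GS}
\|G_S\phi-G\phi\|_{m+4}\leq Ch\|\phi\|_m,\qquad-\A_SG_S\phi=\mathcal T\phi+\sum_{\emptyset\neq I\subset S\cup\{0\}}B_I\phi\quad\text{on }\R^d .
\end{equation}
\end{lemma}

\begin{proof}
For $i\geq1$, $1/f_i(s)=\frac12+\frac12(1+2h_is)^{-1}$. Hence $1/\psi_S(s)=(1+hs)\E[e^{-sY}]$, where $Y=\sum_{i\in S}Y_i$, the $Y_i$ are independent, and $Y_i$ is either $0$ or exponential with mean $2h_i$, each with probability $1/2$. Equivalently,
\[
\frac1{\psi_S(s)}=1+s\int_{[0,\infty)}e^{-st}\varrho(dt),\qquad\varrho(dt)=h\,\PP(Y\in dt)-\PP(Y>t)\,dt .
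\]
We have $\varrho(\{0\})=\tau_S$. Minkowski's inequality gives $\E[Y^r]\leq C_rh^r$ for $r\geq1$, so $\int(1+t)^r|\varrho|(dt)\leq C_rh$. Define
\[
G_S\phi=G\phi+\int_{[0,\infty)}\Big[\Pi_t\phi-\int_0^\infty\Pi_{t+t'}(\lambda e^{-t'\lambda}\phi)\,dt'\Big]\varrho(dt).
\]
The inequality in \eqref{eq:GS} follows from \eqref{eq:gauss}.

We can write $G_S\phi(x)=\tau_S\phi(x)+\int\mathfrak k_y(x-y)\phi(y)dy$, where $\mathfrak k_y$ is the integral of $\mathfrak p_t^y$ against a finite signed measure on $\{t>0\}$. Likewise $\Q_Sf(x)=\int\mathfrak q_x(x-w)f(w)dw$, where $\mathfrak q_x$ is a mixture of Gaussian densities. By construction and by \eqref{eq:laplace},
\[
\tau_S+\hat{\mathfrak k}_y=\frac1{(\lambda(y)+\tilde s)\psi_S(\tilde s)},\qquad\frac{1-\hat{\mathfrak q}_x}{\tau_S}=s\psi_S(s).
\]
Fubini's theorem, justified by \eqref{eq:gauss}, gives
\[
-\A_SG_S\phi(x)=\phi(x)+\int\mathfrak n^{x,y}(x-y)\phi(y)dy,\qquad\mathfrak n^{x,y}=\tau_S^{-1}(\mathfrak k_y-\mathfrak q_x*\mathfrak k_y)-\mathfrak q_x .
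\]
For fixed $x$ and $y$,
\[
1+\hat{\mathfrak n}^{x,y}=\frac s{\lambda(y)+\tilde s}\,\frac{\psi_S(s)}{\psi_S(\tilde s)}=\frac s{\lambda(y)+\tilde s}+\sum_{\emptyset\neq I\subset S\cup\{0\}}\mathfrak e_I .
\]
Thus $\mathfrak n^{x,y}=-a(x):D^2\mathfrak g_y-b(x)\cdot\nabla\mathfrak g_y+\sum_I\mathfrak b_I^{x,y}$ as distributions on $\R^d\setminus\{0\}$. The functions $\mathfrak k_y$ and $\mathfrak q_x$ are integrable, and they are continuous and bounded outside any neighborhood of the origin. So $\mathfrak q_x*\mathfrak k_y$ is continuous away from the origin, as are all the other terms. The equality therefore holds at the point $x-y\neq0$, which proves \eqref{eq:GS}.
\end{proof}

\begin{proposition}\label{prop:E}
Assumption $\mathcal E(F)$ holds with $u_{j,S}=G_S\Phi\varphi_S$, where $h=\bar h_j$ and the functions $\varphi_S$ satisfy $\|\varphi_S-g\|_p\leq C/K_j$.
\end{proposition}

\begin{proof}
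Let $j$ be large and write $h,\ell,L,R$ for $\bar h_j,\ell_j,L_j,R_j$.

\step{1} We solve the Poisson equation of the scheme exactly on a ball. Consider the operators $\widetilde B_I=\mathbf 1_{\{|x|\leq\ell\}}B_I\Phi$ on $\B_p$, and let $\zeta=\exp((\log j)^{1/3})$. There are at most $(L+1)^r$ subsets of $\{0,\dots,L\}$ of size $r$, and $(L+1)\ell^C\leq\zeta$ for $j$ large. By Lemma \ref{lem:scales},
\begin{equation}\label{eq:sum}
\sum_{\emptyset\neq I\subset\{0,\dots,L\}}\zeta^{|I|}\|\widetilde B_I\|\leq h^{\alpha/4}\sum_{r\geq1}\zeta^{2r}2^{-r^2/4}\leq h^{\alpha/4}e^{C(\log j)^{2/3}}\leq\frac1{K_j}\leq\frac12 .
\end{equation}
For \emph{every} $S\subset\{1,\dots,L\}$, we may therefore define
\[
E_S=\sum_{\emptyset\neq I\subset S\cup\{0\}}\widetilde B_I,\qquad\varphi_S=(\mathrm{Id}+E_S)^{-1}g,\qquad c_{j,S}=\nu(\varphi_S-g).
\]
Then $\|\varphi_S-g\|_p+|c_{j,S}|\leq C\|E_S\|\leq C/K_j$. By Lemmas \ref{lem:green} and \ref{lem:param}, on $\{|x|\leq\ell\}$,
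\[
-\A_SG_S\Phi\varphi_S=\varphi_S-\nu(\varphi_S)+E_S\varphi_S=\bar g-c_{j,S}.
\]
In view of Lemma \ref{lem:rc}, a.s. $e_k=0$ for $k$ large. It remains to bound $\sum_S\omega_{j,S}c_{j,S}$.

\step{2} We expand the bias. The Neumann series gives
\[
c_{j,S}=\sum_{l\geq1}(-1)^l\sum_{\emptyset\neq I_1,\dots,I_l\subset S\cup\{0\}}\nu(\widetilde B_{I_1}\cdots\widetilde B_{I_l}g).
\]
Group the terms according to $I=(I_1\cup\dots\cup I_l)\setminus\{0\}$. This yields $c_{j,S}=\sum_{I\subset S}\hat c_I$, where $\hat c_I$ does not depend on $S$. Since $|I|\leq|I_1|+\dots+|I_l|$, \eqref{eq:sum} implies $\sum_I\zeta^{|I|}|\hat c_I|\leq C$. Hence
\[
\sum_{|I|>R}|\hat c_I|\leq C\zeta^{-R}\leq Cj^{-2}.
\]
M\"obius inversion gives $\hat c_I=\sum_{S\subset I}(-1)^{|I|-|S|}c_{j,S}$. With $S^*=\{1,\dots,L\}$, we deduce from \eqref{eq:moebius} that
\[
\sum_{S\in\mathcal S_j}\omega_{j,S}c_{j,S}=\sum_{|I|\leq R}\hat c_I=c_{j,S^*}+O(j^{-2}).
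\]

\step{3} We bound the bias of the full set. The product defining $\psi_{S^*}$ telescopes to $\psi_{S^*}(s)=1/(1+h_Ls)$. So $E_{S^*}$ is exactly the operator $\widetilde B_{\{0\}}$ built with $h_L=2^{-L}h$ in place of $h$. Lemma \ref{lem:scales} gives
\[
|c_{j,S^*}|\leq C\|E_{S^*}\|\leq\ell^C2^{-\alpha L/4}=O(j^{-2}).
\]
Since $K_j\leq j$ for $j$ large, the proof is complete.
\end{proof}

\subsection{Growth control}

\begin{lemma}\label{lem:gc}
The functions $u_{j,S}$ of Proposition \ref{prop:E} satisfy $\mathcal{GC}(F)$, with $v_g$ given by \eqref{eq:poisson}.
\end{lemma}

\begin{proof}
Write $u=u_{j,S}$, $h=\bar h_j$ and $\phi=\Phi\varphi_S$, so that $\|\phi\|_m\leq C$. Since $u-v_g=(G_S-G)\phi+G\Phi(\varphi_S-g)$, we have $\|u-v_g\|_{m+4}\leq C/K_j$. Moreover $Q_\gamma V^r\leq C_r(1+\gamma)^rV^r$ for all $\gamma>0$. Together with \eqref{eq:laplace}, this bounds $\Q_S(u^4)$ by $CV^{4m+16}$.

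By \eqref{eq:gauss} and the inequality $\min(t^{-1/2},|w|/t)\leq|w|^{1/2}t^{-3/4}$, the function $G\phi$ is of class $\mathcal C^1$ and
\[
|\nabla G\phi(x)|\leq C\jp x^m,\qquad|\nabla G\phi(x+w)-\nabla G\phi(x)|\leq C|w|^{1/2}\jp x^m\jp w^m .
\]
A first order Taylor expansion of $G\phi$, and the bound \eqref{eq:GS} on $u-G\phi$, give
\[
|Q_\gamma u-u|\leq C(\gamma^{3/4}+h)(1+\gamma)^CV^C .
\]
Using \eqref{eq:laplace} and $h\leq2^{R_j}\tau_S$, we obtain
\[
\int(Q_\gamma u-u)^2\mu_S(d\gamma)\leq C\tau_S\big(h^{1/2}+2^{R_j}h\big)V^C\leq C\tau_SV^C/K_j .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:euler}}

Assumptions $\mathcal{SW}$ and $\mathcal{RC}$, and the convergence $\gamma_k\to0$, are given by Lemma \ref{lem:rc}. Assumption $\mathcal E(F)$ is Proposition \ref{prop:E} and $\mathcal{GC}(F)$ is Lemma \ref{lem:gc}. Theorem \ref{th:gen} thus yields \eqref{eq:fclt} and \eqref{eq:clt}, with $\Sigma_g^2=2\nu(v_g\bar g)$, and shows that $\mathfrak r_n\geq j$. For $n$ large, we have $j\leq n$ and
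\[
n\leq Cj^2K_j2^{R_j}/\bar h_j\leq j^2/\bar h_j^{\,2}.
\]
As $(\bar h_j)$ decreases, $\mathfrak r_n\geq j\geq\sqrt n\,\bar h_j\geq\sqrt n\,\bar h_n$, which is \eqref{eq:rate}. \qed

\section{Optimality - The Ornstein--Uhlenbeck process}\label{sec:lower}

We identify $\R^2$ with $\mathbb C$ and consider the models
\begin{equation}\label{eq:ou}
dX_t=(-\kappa+\mathrm i\kappa')X_tdt+\sigma dW_t,\qquad X_0=1,\qquad\kappa,\sigma>0,\quad\kappa'\in\R,
\end{equation}
with the test function $g(x)=|x|^2$. They all satisfy $\mathcal H_1$ and $\mathcal R_1$.

For each $n$, let $\gamma_1,\dots,\gamma_n>0$ be steps and let $w_0,\dots,w_n$ be real weights. They may depend on $n$ and may be random. We assume that they are independent of $(U_k)$, that their law does not depend on the model, and that for some $\bar\gamma<\infty$ we have $\PP(\max_k\gamma_k\leq\bar\gamma)\geq1/2$ for all $n$. This covers the algorithm of Theorem \ref{th:euler}, as well as the Euler algorithms of \cite{LP,PR}. We put $Z_n=\sum_{k=0}^nw_kg(\X_k)$, where $\X$ is the Euler scheme of \eqref{eq:ou}.

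\begin{theorem}\label{th:lower}
Let $(r_n)$ be positive numbers such that $(r_n(Z_n-\nu(g)))_{n\geq1}$ is tight for every model \eqref{eq:ou}.

\textbf{A.} We have $r_n=O(\sqrt{n/\log n})$.

\textbf{B.} If $w_k\geq0$ and $\sum_kw_k=1$, then $r_n=O(n^{1/3})$.
\end{theorem}

\begin{proof}
The family \eqref{eq:ou} is stable under linear changes of time, so we may assume that $\bar\gamma=1/4$. For $z\in[1,2]$, take $\sigma^2=1/2$, $\kappa=z/2$ and $\kappa'=(2z-1-z^2/4)^{1/2}$. Then $\nu(g)=1/z$. Given the steps, $m_k(z)=\E_z|\X_k|^2$ satisfies
\[
m_0=1,\qquad m_k(z)=\rho_k(z)m_{k-1}(z)+\gamma_k,\qquad\rho_k(z)=1-\gamma_k^2-z\gamma_k',\qquad\gamma_k'=\gamma_k(1-2\gamma_k).
\]
These are polynomials in $z$, which we extend to $z\in\mathbb C$.

\step{1} We reduce to deterministic steps and weights. Let $\varepsilon=c_0\sqrt{\log n/n}$ in case A and $\varepsilon=c_0n^{-1/3}$ in case B, where $c_0$ is a small absolute constant. Suppose that $r_n\varepsilon\to\infty$ along a subsequence. By dominated convergence, $\int_1^2\PP_z(|Z_n-1/z|>\varepsilon)dz\to0$ along it. So, for arbitrarily large $n$, there is a realization of the steps and weights with $\max_k\gamma_k\leq1/4$, such that the conditional probability of $\{|Z_n-1/z|>\varepsilon\}$ is less than $1/324$ for all $z$ in a set of measure at least $1/2$. We fix this realization.

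Now $Y=Z_n-1/z$ is a polynomial of degree two in Gaussian variables, so $\E[Y^4]\leq81\,\E[Y^2]^2$ by \cite[Theorem 5.10]{Ja}. The Paley--Zygmund inequality gives $\PP(Y^2\geq\frac12\E[Y^2])\geq1/324$. Therefore the compact set
\[
\mathcal Z=\{z\in[1,2]:\ \E_z[(Z_n-1/z)^2]\leq2\varepsilon^2\}
\]
has measure at least $1/2$. Let $z_0=\max\mathcal Z\geq3/2$ and $M(z)=\sum_kw_km_k(z)$. On $\mathcal Z$ we have $|M(z)-1/z|\leq2\varepsilon$.

\step{2} We use the variance. Let $\widehat w_k=\sum_{l\geq k}w_l\prod_{i=k+1}^l\rho_i(z_0)$. For any sequence $(y_k)$,
\begin{equation}\label{eq:abel}
\sum_{k=0}^nw_ky_k=\widehat w_0y_0+\sum_{k=1}^n\widehat w_k\big(y_k-\rho_k(z_0)y_{k-1}\big).
\end{equation}
Since $\rho_k(z_0)\geq1-2\gamma_k$, induction gives $m_k(z_0)\geq1/2$. In the model $z_0$, the variables $|\X_k|^2-\rho_k(z_0)|\X_{k-1}|^2-\gamma_k$ are martingale increments, with variances $2\gamma_k\rho_k(z_0)m_{k-1}(z_0)+\gamma_k^2\geq\gamma_km_k(z_0)\geq\gamma_k/2$. Taking $y_k=|\X_k|^2$ in \eqref{eq:abel}, we get
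\begin{equation}\label{eq:l2}
\sum_{k=1}^n\widehat w_k^2\gamma_k\leq2\operatorname{Var}_{z_0}(Z_n)\leq4\varepsilon^2 .
\end{equation}

\step{3} We prove B. Here $\widehat w_k\geq0$. Taking $y_k=m_k(z_0)-1/z_0$ in \eqref{eq:abel} gives
\[
(1-1/z_0)\widehat w_0+(2-1/z_0)\sum_{k\geq1}\widehat w_k\gamma_k^2=M(z_0)-1/z_0\leq2\varepsilon .
\]
Thus $\widehat w_0\leq6\varepsilon$ and $\sum\widehat w_k\gamma_k^2\leq2\varepsilon$. Taking $y_k=1$, and using H\"older's inequality and \eqref{eq:l2},
\[
1\leq\widehat w_0+2\sum_{k\geq1}\widehat w_k\gamma_k\leq6\varepsilon+2\Big(n\sum_{k\geq1}\widehat w_k\gamma_k^2\sum_{k\geq1}\widehat w_k^2\gamma_k\Big)^{1/3}\leq10\,\varepsilon n^{1/3}.
\]
This is false for $c_0<1/10$.

\step{4} For A, we bound $M$ on a disc which passes close to the pole of $1/z$. For $n$ large, $n^{-1/2}\leq\varepsilon\leq1/2$. Put $\delta=10^{-4}/(n\varepsilon^2)$ and $D=\{z\in\mathbb C:|z-2-\delta|\leq2\}$. We have $\gamma_k/2\leq\gamma_k'\leq\gamma_k$ and $\rho_k(2+\delta)>0$. So, on $D$,
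\[
|\rho_k(z)|\leq\rho_k(2+\delta)+2\gamma_k'=\rho_k(\delta),\qquad\text{whence}\qquad|m_k(z)|\leq m_k(\delta).
\]
From $\rho_k(\delta)\leq1-\delta\gamma_k/2$ we get $m_k(\delta)\leq2/\delta$. From $\rho_k(\delta)\leq1-\gamma_k^2$ we get, with $x_k=\gamma_km_{k-1}(\delta)$,
\[
m_k(\delta)^2\leq m_{k-1}(\delta)^2-x_k^2+2x_k+1 .
\]
Summing gives $\sum(x_k-1)^2\leq3n$, hence $\sum x_k\leq3n$ and $\sum\gamma_km_{k-1}(\delta)^2\leq6n/\delta$. By \eqref{eq:abel},
\[
M(z)-M(z_0)=(z_0-z)\sum_{k\geq1}\widehat w_k\gamma_k'm_{k-1}(z).
\]
The Cauchy--Schwarz inequality and \eqref{eq:l2} then give $|M|\leq2+20\varepsilon\sqrt{n/\delta}$ on $D$. By our choice of $\delta$, $\delta|M|\leq1/4$ on $D$.

\step{5} We conclude by a two-constants argument. The function $f(z)=\frac\delta2(M(z)-1/z)$ is holomorphic near $D$, and
\[
|f|\leq1\text{ on }D,\qquad|f|\leq\varepsilon\text{ on }\mathcal Z,\qquad|f(2\delta)|\geq1/8 .
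\]
Let $\mathcal G$ be the Green function of $D$ and let $u(z)=\int_{\mathcal Z}\mathcal G(z,t)dt$. This function is continuous on $D$, harmonic in the interior of $D$ outside $\mathcal Z$, zero on $\partial D$, and bounded by an absolute constant $C_1$. The point $2\delta$ is at distance $\delta$ from $\partial D$, and $[1,2]$ is at distance at least $1/2$ from $\partial D$. The explicit formula for $\mathcal G$ thus gives $\mathcal G(2\delta,t)\geq c\delta$ for $t\in[1,2]$, so that $u(2\delta)\geq c\delta/2$.

By the maximum principle in $D\setminus\mathcal Z$, we have $\log|f|\leq-C_1^{-1}\log(1/\varepsilon)\,u$. At the point $2\delta$ this gives $\delta\log(1/\varepsilon)\leq C$, that is
\[
\log(1/\varepsilon)\leq C'n\varepsilon^2=C'c_0^2\log n,
\]
with an absolute constant $C'$. Since $\log(1/\varepsilon)\sim\frac12\log n$, this is false for $c_0$ small and $n$ large.
\end{proof}

\begin{remark}
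Part B extends the limitation $n^{1/3}$, found in \cite{LP} for polynomial steps, to all bounded steps and all nonnegative weights. It shows that the signs in Theorem \ref{th:euler} are necessary. Theorem \ref{th:lower} concerns one Euler path with steps and weights chosen in advance. It says nothing about coupled paths, as in \cite{PP}, or about weights computed from the path, as in \cite{BK}.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AB} A. Alfonsi and V. Bally. A generic construction for high order approximation schemes of semigroups using random grids. \emph{Numer. Math.} 148, 2021.
\bibitem{BK} V. Bally and A. Kohatsu-Higa. A probabilistic interpretation of the parametrix method. \emph{Ann. Appl. Probab.} 25, 2015.
\bibitem{BP} R. F. Bass and E. Perkins. A new technique for proving uniqueness for martingale problems. \emph{Ast\'erisque} 327, 2009.
\bibitem{Bh} R. N. Bhattacharya. On the functional central limit theorem and the law of the iterated logarithm for Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 60, 1982.
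\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
\bibitem{Ja} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{KM} V. Konakov and S. Menozzi. Weak error for the Euler scheme approximation of diffusions with non-smooth coefficients. arXiv:1604.00771.
\bibitem{KSWW} F. Y. Kuo, I. H. Sloan, G. W. Wasilkowski and H. Wo\'zniakowski. On decompositions of multivariate functions. \emph{Math. Comp.} 79, 2010.
\bibitem{LP} D. Lamberton and G. Pag\`es. Recursive computation of the invariant distribution of a diffusion. \emph{Bernoulli} 8:367--405, 2002.
\bibitem{LPP} V. Lemaire, G. Pag\`es and F. Panloup. Invariant distribution of duplicated diffusions and application to Richardson--Romberg extrapolation. arXiv:1302.1651.
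\bibitem{MST} J. C. Mattingly, A. M. Stuart and M. V. Tretyakov. Convergence of numerical time-averaging and stationary measures via Poisson equations. \emph{SIAM J. Numer. Anal.} 48, 2010.
\bibitem{PP} G. Pag\`es and F. Panloup. Weighted multilevel Langevin simulation of invariant measures. \emph{Ann. Appl. Probab.} 28:3358--3417, 2018.
\bibitem{PR} G. Pag\`es and C. Rey. Discretization of the ergodic functional central limit theorem. arXiv:1801.05710.
\bibitem{PV} E. Pardoux and A. Yu. Veretennikov. On the Poisson equation and diffusion approximation. I. \emph{Ann. Probab.} 29:1061--1085, 2001.
\bibitem{PX} Q. Pei and L. Xu. Functional central limit theorem for Euler--Maruyama scheme with decreasing step sizes. arXiv:2511.04019.
\bibitem{Rey} C. Rey. High order weak approximation of stochastic differential equations for bounded and measurable test functions. arXiv:2403.17596.
\bibitem{TT} D. Talay and L. Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8, 1990.
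\end{thebibliography}

\end{document}
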